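\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\sing}{sing}

\title{The full annihilating ideal of generic mass banana integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the annihilator in the Weyl algebra of the $\ell$-loop generic mass banana integral, for $d=2$ and for every $d\notin2\Z$ at which the integral is finite. With $d=2-2\epsilon$, the $\ell+3$ operators found by Flieger generate it exactly when none of $\epsilon,2\epsilon,\dots,(\ell+1)\epsilon$ is a non-negative integer. Otherwise we give the missing generators in closed form. For $d=2$ they are indexed by partial matchings of the internal lines, and the holonomic rank drops from $2^{\ell+1}-1$ to $2^{\ell+1}-\binom{\ell+1}{\lfloor(\ell+1)/2\rfloor}$. We also show that the singular locus of Flieger's ideal equals the Landau variety for all values of the parameters. The proof applies to the hypergeometric system of any realizable matroid and establishes the singular locus conjecture of Matsubara-Heo and Telen.
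\end{abstract}

\section{Introduction}

A Feynman integral satisfies linear differential equations with polynomial coefficients in the masses and invariants. Together these equations form a left ideal of the Weyl algebra, the annihilator of the integral. Individual elements can be produced by integration by parts or by Griffiths--Dwork reduction \cite{CFM}. It is harder to prove that a list of operators is complete.

The banana integrals, with $\ell$ loops and $n=\ell+1$ internal lines, are the standard family on which such questions are tested. Flieger \cite{Fl} found $\ell+3$ operators that annihilate them for generic masses. He showed that the singular locus of the ideal $\cI_B$ they generate is contained in the Landau variety, computed the holonomic rank $2^n-1$ for $\ell\le8$, and conjectured that $\cI_B$ is the annihilating ideal.

Two later papers are closest to ours. Brunello, Flieger, Goto, Matsubara-Heo and Takayama \cite{BD} proved the rank part of the conjecture for all $\ell$ and all complex parameters, using Lauricella's system $F_C$ \cite{HT}. They also proved that the monodromy is irreducible under a non-resonance condition, which integer propagator powers never satisfy. Matsubara-Heo and Telen \cite{MT} extended $\cI_B$ to a hypergeometric system attached to any realizable matroid. They proved that its singular locus lies in the zero set of a polynomial $E_L$, the principal matroid determinant, and conjectured equality. The factors of $E_L$ were studied further in \cite{BKW}.

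The rank of $\cI_B$ does not determine the annihilator, for two reasons. First, the rank does not see modules supported on the singular locus. Second, the Feynman integral is one particular solution and may obey more equations than a general one. Additional relations are known to occur in integer dimensions \cite{Ta}, where Picard--Fuchs equations of banana integrals were studied in \cite{BFKNS,LV,Va26}. They also occur at resonant parameters of GKZ systems \cite{BGH}.

In this work we settle both points at every loop order. We construct two families of additional operators and prove that, together with $\cI_B$, they generate the annihilator (Theorems \ref{t:ops} and \ref{t:ann}). This decides the equality $\Ann(I)=\cI_B$ in every dimension where the integral $I$ is finite (Corollary \ref{c:main}). It holds for generic $d$ and fails, for instance, for $d=1$ and $d=2$. For generic $d$, the weaker equality with rational function coefficients can be deduced from \cite{BD}; there our contribution is the equality in the Weyl algebra. For all matroid systems we prove the singular locus conjecture of \cite{MT}, with no condition on the parameters (Theorem \ref{t:sing}), and we find the annihilator at non-resonant parameters (Theorem \ref{t:simple}).

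The paper has the following plan. Section \ref{s:math} collects the facts about $\cD$-modules that we use. Section \ref{s:banana} treats in turn the new operators, the singular locus, the holonomic rank and the annihilating ideal. Section \ref{s:concl} summarizes the results and lists the cases left open.

\section{Mathematical framework}\label{s:math}

The statements in this section are known. General references are \cite{HTT,SST}.

\subsection{D-modules}

Let $N=\{0,\dots,n\}$ and $[n]=\{1,\dots,n\}$. Let $\cD$ be the Weyl algebra in $x_0,\dots,x_n$. We put $\theta_i=x_i\partial_i$ and write $\xi_i$ for the symbol of $\partial_i$. For a function $f$, we denote by $\Ann(f)\subset\cD$ the ideal of operators that kill it. They kill all analytic continuations of $f$ as well.

A holonomic module has a characteristic cycle $\CC$, which is additive in exact sequences. Its support, the characteristic variety, has pure dimension $n+1$ and projects onto the support of the module. The holonomic rank $r(\cI)$ of an ideal $\cI$ is the multiplicity of the zero section in $\CC(\cD/\cI)$. It equals both $\dim_{\C(x)}\C(x)\otimes_{\C[x]}\cD/\cI$ and the dimension of the solution space at a generic point. The singular locus $\sing(\cI)$ is the projection of the part of the characteristic variety where $\xi\ne0$. Solutions continue along every path that avoids it.

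\subsection{Fourier transform and localization}\label{s:fourier}

We may also regard $\cD$ as the Weyl algebra in the variables $\xi_i=\partial_i$, with $\partial_{\xi_i}=-x_i$. Suppose that $\cI$ is homogeneous for the grading $\deg x_i=1$, $\deg\partial_i=-1$. In a homogeneous operator, the terms of highest order in $\partial$ are also those of highest degree in $x$. Hence the two points of view give the same characteristic variety for $\cD/\cI$.

Take the second point of view. Let $\cL=\cD[\xi^{-1}]u$ be a regular holonomic module on the torus $\{\xi_0\cdots\xi_n\ne0\}$, regarded as a $\cD$-module. Let $q=\prod_i\xi_i^{w_i}$ with positive integers $w_i$. We need two results.
\begin{itemize}
\item[(F1)] (Bernstein, Kashiwara \cite{Ka}.) There is a nonzero polynomial $b$ with $b(s)q^su\in\cD[s]q^{s+1}u$. In particular $\cL=\cD q^{-k}u$ for large $k$.
\item[(F2)] (Ginzburg \cite[Theorem 3.2]{Gi}.) The variety $\ch(\cL)$ is the limit, as $s\to0$, of the characteristic variety over the torus translated by $s\,d\log q$.
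\end{itemize}

\section{Banana integrals}\label{s:banana}

Let $n=\ell+1\ge2$, $x_0=p^2$ and $x_i=m_i^2$. We allow propagator powers $\nu_i$ and set
\[
a_0=\tfrac d2-1,\qquad a_i=\nu_i-\tfrac d2\quad(i\in[n]),\qquad a_G=\sum_{i\in G}a_i .
\]
The banana integral in Schwinger parameters is
\begin{equation}\label{e:I}
I(x)=\int_{\mathbb R_+^n}\rho^{-1-a_0}\exp\Big(\frac{x_0}{\rho}-\sum_{i=1}^n\alpha_ix_i\Big)\prod_{i=1}^n\alpha_i^{a_i-1}d\alpha_i ,\qquad \rho=\sum_{i=1}^n\frac1{\alpha_i}.
\end{equation}
It converges for small $a$ when $x_0<0<x_i$, and is defined elsewhere by analytic continuation. For $\nu_i=1$ and $d=2-2\epsilon$ we have $a_0=-\epsilon$ and $a_i=\epsilon$. Then $I$ is $\Gamma(1+\ell\epsilon)$ times the integral of \cite{Fl}, up to a phase.

Put $P_i=\partial_i(\theta_i+a_i)=x_i\partial_i^2+(1+a_i)\partial_i$. The ideal $\cI_B$ of \cite{Fl,BD} is generated by
\[
\cA_E=\sum_{i\in N}\theta_i+1+a_N,\qquad \cA_i=P_i-P_0\quad(i\in[n]),\qquad \cA_s=\sum_{i\in N}\prod_{j\ne i}\partial_j .
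\]
It annihilates $I$. We write $\cI_0$ for the ideal generated by $\cA_E$ and the $\cA_i$ alone, and put $H=\cD/\cI_0$. We treat two cases:
\begin{itemize}
\item[(N)] $a_i\notin\Z$ for all $i\in N$, and $a_0+a_G\notin\Z_{<0}$ for all $G\subset[n]$;
\item[(T)] $a=0$, that is, $d=2$ and all $\nu_i=1$.
\end{itemize}

We use the known expansion at large momentum \cite{BBBS,BDFKN,BD,Va26}. With $|z|=\sum z_i$, it is the sum of residues of
\[
I=\int\frac{\Gamma(1+a_N+|z|)}{\Gamma(-a_{[n]}-|z|)}(-x_0)^{-1-a_N-|z|}\prod_{i=1}^n\Gamma(-z_i)\Gamma(-z_i-a_i)\,x_i^{z_i}\frac{dz_i}{2\pi\sqrt{-1}} .
\]
For $G\subset[n]$ and $i\in N$, let $b_i=a_i$ if $i\in G$ and $b_i=-a_i$ otherwise. In case (N) the expansion reads
\begin{align}
I&=\sum_{G\subset[n]}\gamma_Gf_G,\qquad \gamma_G=\frac{\Gamma(1+a_0+a_G)}{\Gamma(-a_G)}\prod_{i=1}^n\Gamma(-b_i),\label{e:expN}\\
f_G&=(-x_0)^{-1-a_0-a_G}\prod_{j\in[n]\setminus G}x_j^{-a_j}\sum_{k\in\mathbb N^n}(1+a_0+a_G)_{|k|}(1+a_G)_{|k|}\prod_{i=1}^n\frac{(x_i/x_0)^{k_i}}{k_i!\,(1+b_i)_{k_i}} .\notag
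\end{align}
The $2^n$ Lauricella series $f_G$ are independent solutions of $\cI_0$. The second condition in (N) says that no $\gamma_G$ has a pole, so that $I$ is finite. Moreover $\gamma_G=0$ exactly when $G$ belongs to
\[
\cG=\{G\subset[n]: a_G\in\Z_{\ge0}\},
\]
a family that always contains $\emptyset$. In case (T), with $\lambda_i=\log(-x_i/x_0)$, the expansion is
\begin{equation}\label{e:expT}
I=\pm\frac1{x_0}\sum_{k\in\mathbb N^n}\partial_{z_1}\cdots\partial_{z_n}\Big[\frac{\Gamma(1+|z|)}{\Gamma(-|z|)}\prod_{i=1}^n\frac{e^{z_i\lambda_i}}{\Gamma(1+z_i)^2}\Big]_{z=k}.
\end{equation}

\subsection{Annihilators of banana integrals}

In case (N), fix $G\in\cG$. Let $\vartheta_i=\theta_i$ for $i\in G$ and $\vartheta_i=\theta_i+a_i$ for $i\in N\setminus G$, so that $x_iP_i=\vartheta_i(\vartheta_i+b_i)$. With a formal variable $t$, define
\begin{equation}\label{e:BG}
\begin{gathered}
\phi_i=\sum_{k\ge0}\frac{(tx_i)^k}{k!\,(1-b_i)_k},\qquad W_i=\phi_i\cdot(\vartheta_i+b_i)-t\frac{\partial\phi_i}{\partial t},\\
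\cB_G=\text{coefficient of }t^{a_G}\text{ in }\sum_{i\in N}x_i\phi_i\prod_{j\in N\setminus i}W_j .
\end{gathered}
\end{equation}
This is an operator of order $n$, and $\cB_\emptyset=x_0\cdots x_n\cA_s$.

In case (T), a \emph{matching} is a partition $\pi$ of $N$ into blocks of size one or two in which $\{0\}$ is a block. To a block $B$ attach
\[
(u_B,v_B)=(1,\partial_k)\ \text{ if }B=\{k\},\qquad (u_B,v_B)=(x_i-x_j,\ \theta_i-\theta_j)\ \text{ if }B=\{i<j\},
\]
and define
\begin{equation}\label{e:Cpi}
\cC_\pi=\sum_{B\in\pi}u_B\prod_{B'\in\pi,\ B'\ne B}v_{B'} .
\end{equation}
The partition into singletons gives $\cA_s$, and each pair lowers the order by one. At one and two loops, the pair $\{1,2\}$ gives
\[
\theta_1-\theta_2+(x_1-x_2)\partial_0\qquad\text{and}\qquad(\partial_0+\partial_3)(\theta_1-\theta_2)+(x_1-x_2)\partial_0\partial_3 .
\]

\begin{theorem}\label{t:ops}
1) In case {\rm(N)}, $\cB_GI=0$ for every $G\in\cG$.

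2) In case {\rm(T)}, $\cC_\pi I=0$ for every matching $\pi$.
\end{theorem}

\begin{proof}
1) The series $\phi_i$ solves $\theta_i(\theta_i-b_i)\phi_i=tx_i\phi_i$. This gives the operator identity $\vartheta_iW_i=x_i\phi_i(P_i-t)$. Put $R_k=x_k\phi_k\prod_{j\ne k}W_j$. Operators in different variables commute, so
\[
\vartheta_k\sum_iR_i=\Big(\sum_i\vartheta_i\Big)R_k+\sum_{i\ne k}x_ix_k\phi_i\phi_k\Big(\prod_{j\ne i,k}W_j\Big)(P_k-P_i).
\]
The coefficient $R$ of $t^{a_G}$ in $R_k$ is homogeneous of degree $a_G+1$. Since $\sum_i\vartheta_i=\cA_E-1-a_G$, we get $(\sum_i\vartheta_i)R=R\cA_E$. Thus
\begin{equation}\label{e:thetaB}
\vartheta_k\cB_G\in\cI_0\qquad(k\in N).
\end{equation}
Consequently $\cB_Gf_{G'}$ is a constant multiple of $\prod_{j\in N\setminus G}x_j^{-a_j}$ for every $G'\subset[n]$. Comparing the exponents of $x_1,\dots,x_n$ modulo $\Z$ shows that the constant is zero if $G'\ne G$.

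The part of $\cB_G$ that does not raise the total degree in $x_1,\dots,x_n$ is
\[
\frac{x_0^{a_G+1}}{a_G!\,(1+a_0)_{a_G}}\prod_{j=1}^n(\vartheta_j+b_j).
\]
On the leading monomial of $f_G$, the factor $\vartheta_j+b_j$ acts as $b_j\ne0$. Hence
\begin{equation}\label{e:Bf}
\cB_Gf_{G'}=\delta_{GG'}\,c_G\prod_{j\in N\setminus G}x_j^{-a_j},\qquad c_G\ne0 .
\end{equation}
As $\gamma_G=0$, equation \eqref{e:expN} gives $\cB_GI=0$.

2) Let $\Lambda=\C[\theta_0,\dots,\theta_n]/(\theta_0^2,\dots,\theta_n^2)$. We identify its elements with polynomials of degree at most one in each variable. Put $\sigma=\sum_i\theta_i$ and $\cK=\{p\in\Lambda:\sigma p=0\}$. Writing $p_i=\partial p/\partial\theta_i$, the condition $p\in\cK$ is the polynomial identity $\sigma p=\sum_i\theta_i^2p_i$. For $p\in\cK$ define
\[
\cB[p]=\sum_{i\in N}x_i\,p_i(\theta).
\]
Let $S(\pi)$ be the set of unpaired elements of $\pi$. Then
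\begin{equation}\label{e:ppi}
p_\pi=\prod_{k\in S(\pi)}\theta_k\prod_{\{i<j\}\in\pi}(\theta_i-\theta_j)\in\cK,\qquad \cB[p_\pi]=\Big(\prod_{k\in S(\pi)}x_k\Big)\cC_\pi .
\end{equation}

The Bessel functions
\[
\psi(z)=\sum_{k\ge0}\frac{z^k}{k!^2},\qquad \kappa(z)=\int_0^\infty e^{-\alpha-z/\alpha}\frac{d\alpha}\alpha=-\log z-2\gamma_E+O(z\log z)
\]
solve $(z\partial_z)^2y=zy$. For large $z$, $\psi(z)=O(e^{2\sqrt{|z|}})$ and $\kappa(z)=O(e^{-2\sqrt z})$. Define
\[
g=\int_0^\infty\prod_{i\in N}\kappa(tx_i)\,dt,\qquad g_j=\int_0^\infty\psi(tx_j)\prod_{i\ne j}\kappa(tx_i)\,dt ,
\]
with $x_j$ small in $g_j$ and all other variables positive. The function $g_j$ is holomorphic across $x_j=0$. Inserting $\rho^{-1}e^{x_0/\rho}=\int_0^\infty\psi(tx_0)e^{-t\rho}dt$ into \eqref{e:I} gives the classical representation $I=g_0$ (see e.g.\ \cite{Va14}).

Each integrand $Z$ satisfies $\theta_i^2Z=tx_iZ$ and $t\partial_tZ=\sigma Z$. Therefore $g$ and all $g_j$ solve $\cI_0$, and for $p\in\cK$
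\[
t\partial_t\,p(\theta)Z=\sum_ip_i(\theta)\theta_i^2Z=t\,\cB[p]Z .
\]
So $\cB[p]Z$ is a total derivative, and only $t=0$ contributes to its integral. Put $l_i=-\log x_i-2\gamma_E$. As $t\to0$ we may replace $\psi(tx_j)$ by $1$ and $\kappa(tx_i)$ by $l_i-\log t$. After $p(\theta)$ is applied, the result does not depend on $t$, because $\sigma p=0$ in $\Lambda$. Hence
\begin{equation}\label{e:Bg}
\cB[p]\,g=-p(\theta)\prod_{i\in N}l_i,\qquad \cB[p]\,g_j=-p(\theta)\prod_{i\ne j}l_i .
\end{equation}
The first expression vanishes only for $p=0$. The second vanishes exactly when $p\in\theta_j\Lambda$. Since $p_\pi\in\theta_0\Lambda$, we obtain $\cC_\pi I=0$.
\end{proof}

For $F\subset N$ put $\cK_F=\cK\cap(\prod_{j\in F}\theta_j)\Lambda$, an ideal of $\Lambda$.

\begin{lemma}\label{l:K}
1) If $0\in F$, then $\cK_F$ is spanned by the $p_\pi$ with $F\subset S(\pi)$. Moreover $\dim\cK_{\{0\}}=\binom n{\lfloor n/2\rfloor}$.

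2) In case {\rm(T)}, $\theta_k\cB[p]\equiv\cB[\theta_kp]$ modulo $\cI_0$ for all $p\in\cK$, where $\theta_kp$ is computed in $\Lambda$.
\end{lemma}

\begin{proof}
1) Let $m=|N\setminus F|$. Then $(\prod_{j\in F}\theta_j)\Lambda\cong(\C^2)^{\otimes m}$, and $\sigma$ acts as the raising operator of $\mathfrak{sl}_2$. Its kernel consists of the highest weight vectors and has dimension $\binom m{\lfloor m/2\rfloor}$. By Schur--Weyl duality, those of a given weight form an irreducible representation of the symmetric group. They are therefore spanned by the permutations of a single $p_\pi$.

2) Write $p=p'+\theta_kp_k$, with $p'$ free of $\theta_k$, and put $p_{ik}=\partial p_k/\partial\theta_i$. Then
\[
\theta_k\cB[p]=x_k(\theta_k+1)p_k+\sum_{i\ne k}x_i\theta_kp'_i+\sum_{i\ne k}x_ip_{ik}\theta_k^2 .
\]
Since $\theta_i^2=x_iP_i$, we have $x_ip_{ik}\theta_k^2\equiv x_kp_{ik}\theta_i^2$. The coefficient of $\theta_k$ in the relation $\sigma p=0$ gives $\sum_{i\ne k}\theta_i^2p_{ik}=p'+(\sigma-\theta_k)p_k$. Therefore
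\[
\theta_k\cB[p]\equiv x_kp_k\cA_E+x_kp'+\sum_{i\ne k}x_i\theta_kp_i'\equiv\cB[\theta_kp'] ,
\]
and $\theta_kp'=\theta_kp$ in $\Lambda$.
\end{proof}

\subsection{Singular locus}\label{s:sing}

Here we work in the setting of \cite{MT}. Let $L\subset\C^{n+1}$ be a proper linear subspace that lies in no coordinate hyperplane. Let $X$ be the closure of
\[
X^\circ=\{(1/y_0,\dots,1/y_n): y\in L,\ \text{all }y_i\ne0\}.
\]
For $a\in\C^{n+1}$, the matroid hypergeometric ideal $\cI_L(a)$ is generated by
\[
h(\partial)\ \ (h|_X=0),\qquad P_v=\sum_iv_iP_i\ \ (v\in L),\qquad \sum_i(\theta_i+a_i+1)-\dim L .
\]
The parameters of \cite{MT} are $u_i=-1-a_i$. We put $M(a)=\cD/\cI_L(a)$. For $L=\{\sum y_i=0\}$ we recover $\cI_B$.

A \emph{flat} is a set of the form $F=\{i:z_i=0\}$ with $z\in L$. By \cite{PS}, $X$ is the disjoint union over all flats of the strata
\[
X_F=\{\xi:\ \xi_i=0\text{ for }i\notin F,\ \ \xi_i=1/y_i\text{ for }i\in F,\text{ for some }y\in L\}.
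\]
Define
\[
Y=\{(x,\xi):\xi\in X,\ (x_i\xi_i^2)_{i\in N}\in L^\perp\}.
\]
The part $Y_F$ of $Y$ over $X_F$ is the conormal bundle of $X_F$, so it is irreducible of dimension $n+1$. The polynomial $E_L$ is the resultant of the equations $\sum_iv_ix_i\xi_i^2=0$, $v\in L$, on the coordinatewise square of $X$ \cite[Definition 3.2]{MT}. Its zero set is thus the projection of $Y\cap\{\xi\ne0\}$.

\begin{theorem}\label{t:sing}
For every $L$ and every $a\in\C^{n+1}$ we have $\ch M(a)=Y$, and hence $\sing\cI_L(a)=\{E_L=0\}$. In particular, for all $d$ and $\nu$,
\[
\sing(\cI_B)=\Big\{x_0\cdots x_n\prod_{\delta_2,\dots,\delta_n=\pm1}\big(x_0-(\sqrt{x_1}+\delta_2\sqrt{x_2}+\dots+\delta_n\sqrt{x_n})^2\big)=0\Big\}.
\]
\end{theorem}

\begin{proof}
The symbols of the generators give $\ch M(a)\subset Y$, as in \cite{Fl,MT}. In particular all $M(a)$ are holonomic. The ideal is homogeneous, so we may prove the opposite inclusion on the Fourier side (Section \ref{s:fourier}).

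\emph{Step 1: the torus.} In the coordinates $y_i=1/\xi_i$ we have $P_i=\partial_{y_i}+(a_i-1)/y_i$ and $\theta_i=y_i\partial_{y_i}-1$. The first two sets of generators therefore present the module generated by
\[
u=\delta_L(y)\prod_iy_i^{1-a_i},
\]
where $\delta_L$ is the delta function of $L$. This element is homogeneous of degree $\dim L-a_N$, so the Euler operator kills it too. Thus $\cL=M(a)[\xi^{-1}]=\cD[\xi^{-1}]u$ is the direct image of a regular rank one connection on $X^\circ$. It is simple over $\cD[\xi^{-1}]$, and its characteristic variety over the torus is $Y_N$.

\emph{Step 2: $\ch M(a)\supset\ch\cL$.} Let $q=\prod\xi_i^{w_i}$ and $\cN_k=\cD[s]q^{s-k}u\subset\cL[s]q^s$. The generator of $\cN_k$ is killed by $\cI_L(a+(s-k)w)$. Hence $\cN_k/(s-s_0)\cN_k$ is a quotient of $M(a+(s_0-k)w)$, and is holonomic, for every $s_0\in\C$. By (F1), a nonzero polynomial in $s$ kills $C=\cN_k/\cN_0$, so $C$ is holonomic. Multiplication by $s$ is injective on $\cN_k$, and the snake lemma gives an exact sequence
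\[
0\to\ker(s|_C)\to\cN_0/s\cN_0\to\cN_k/s\cN_k\to C/sC\to0 .
\]
The outer terms have the same characteristic cycle, hence so do the middle ones. For large $k$, the module $\cN_k/s\cN_k$ maps onto $\cL$ by (F1). Therefore
\[
\CC(M(a))\ge\CC(\cN_0/s\cN_0)=\CC(\cN_k/s\cN_k)\ge\CC(\cL).
\]

\emph{Step 3: $\ch\cL\supset Y_F$ for every flat $F$.} By (F2), $\ch\cL$ contains all limits as $s\to0$ of points
\[
\xi_i=1/y_i,\qquad x_i=sw_iy_i+\eta_iy_i^2\qquad(y\in L,\ \eta\in L^\perp).
\]
Let $G=N\setminus F$ and $L'=L\cap\C^G$. Choose $y^0\in L$ with nonzero coordinates on $F$, and $z\in L'$ with nonzero coordinates on $G$. Choose also $\eta^0\in L^\perp\cap\C^F$ and $\eta^1\in L^\perp$. Put $y=y^0+z/s$ and $\eta=\eta^0+s^2\eta^1$. The limit point is
\[
(\xi_i,x_i)=\big(1/y_i^0,\ \eta_i^0(y_i^0)^2\big)\ \ (i\in F),\qquad(\xi_i,x_i)=\big(0,\ w_iz_i+\eta^1_iz_i^2\big)\ \ (i\in G).
\]
The restriction of $\eta^1$ to $G$ is an arbitrary element of the orthogonal space $L'^\perp\subset\C^G$. So these points are dense in $Y_F$ provided that the map
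\[
L'\times L'^\perp\to\C^G,\qquad(z,\eta)\mapsto(w_iz_i+\eta_iz_i^2)_{i\in G}
\]
is dominant. The kernel of its differential at $(z,0)$ is isomorphic to the radical of the quadratic form $\sum_{i\in G}w_i\dot z_i^2/z_i^2$ in $\dot z\in L'$. This form is nondegenerate when $w$ is the indicator vector of a set of coordinates forming a basis of $L'^*$. Its determinant is then a nonzero polynomial in $w$, so it is nonzero for some positive integers $w_i$. For this $w$ the map is dominant. Hence $\ch M(a)=Y$.

In the banana case, $x_i\xi_i^2$ has a common value $\tau$ on $Y$. If $\tau\ne0$, then $\sum1/\xi_i=0$ reads $\sum\pm\sqrt{x_i}=0$, and every choice of signs occurs. If $\tau=0$ and $\xi\ne0$, then some $x_i$ vanishes. Each hyperplane $x_i=0$ occurs, because $X$ contains the coordinate axes for $n\ge2$.
\end{proof}

\subsection{Holonomic rank}

From now on, $\cJ$ denotes the ideal generated by $\cI_B$ and the operators of Theorem \ref{t:ops}. Thus $\cJ\subset\Ann(I)$. We first record the symbols of $\cI_0$; compare \cite{HT,BD}.

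\begin{lemma}\label{l:symb}
In $m$ pairs of variables $(x_i,\xi_i)$, and for fixed $k$, the polynomials $x_i\xi_i^2-x_k\xi_k^2$ $(i\ne k)$ and $\sum_ix_i\xi_i$ form a regular sequence. Every component of $\ch H$ is either the conormal space of a coordinate subspace or the variety $\overline{Y_N}$ of the banana case. The multiplicity of $\overline{Y_N}$ in $\CC(H)$ is at most one, and $r(\cI_0)\le2^n$.
\end{lemma}

\begin{proof}
Let $\tau$ be the common value of the $x_i\xi_i^2$ on the zero set. Where $\tau=0$, all $x_i\xi_i$ vanish. Where $\tau\ne0$, the equations become $x_i=\tau/\xi_i^2$ and $\sum1/\xi_i=0$, which define a smooth irreducible scheme (empty if $m=1$). Both parts have dimension at most $m$, so the sequence is regular. Now take $m=n+1$. For generic $x$, the $n$ quadrics and one linear form in $\xi$ meet only at the origin, with multiplicity $2^n$.
\end{proof}

\begin{theorem}\label{t:rank}
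The ideals $\cJ$ and $\Ann(I)$ have the same holonomic rank. It equals
\[
2^n-|\cG|\quad\text{in case {\rm(N)}},\qquad 2^n-\binom n{\lfloor n/2\rfloor}\quad\text{in case {\rm(T)}}.
\]
\end{theorem}

\begin{proof}
Since $\cJ\subset\Ann(I)$, it suffices to bound $r(\cJ)$ from above and $r(\Ann(I))$ from below.

\emph{Case} (N). By Lemma \ref{l:symb}, the $f_G$ form a basis of solutions of $\cI_0$. By \eqref{e:Bf}, a solution of $\cJ$ involves no $f_G$ with $G\in\cG$. This gives the upper bound.

Continuation around $x_j=0$, for $j\in[n]$, multiplies $f_G$ by $1$ if $j\in G$, and by $e^{-2\pi\sqrt{-1}a_j}\ne1$ otherwise. Distinct $G$ thus give distinct characters. Hence every $f_G$ with $\gamma_G\ne0$ is a linear combination of continuations of $I$, and solves $\Ann(I)$. This gives the lower bound.

\emph{Case} (T). The image of $\cJ$ in $H$ contains $\cB[p]$ for all $p\in\cK_{\{0\}}$. By the first formula in \eqref{e:Bg}, a basis of $\cK_{\{0\}}$ gives elements of $H$ that are independent over $\C(x)$. Lemmas \ref{l:K} and \ref{l:symb} give the upper bound.

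For the lower bound, let $\Lambda'=\C[\partial_{\lambda_1},\dots,\partial_{\lambda_n}]/(\partial_{\lambda_i}^2)$ and $\sigma'=\sum_i\partial_{\lambda_i}$. The polynomials of degree at most one in each $\lambda_i$ form a free $\Lambda'$-module with generator $\lambda_1\cdots\lambda_n$. The term $k=0$ of \eqref{e:expT} is $x_0^{-1}\sigma'\omega\cdot\lambda_1\cdots\lambda_n$ for a unit $\omega\in\Lambda'$, because $1/\Gamma(-|z|)$ has a simple zero at $|z|=0$. Taking the discontinuity around $x_i=0$ acts on this term as $2\pi\sqrt{-1}\,\partial_{\lambda_i}$. The continuations of $I$ therefore span a space of dimension at least
\[
\dim\sigma'\Lambda'=2^n-\dim\ker\sigma'=2^n-\binom n{\lfloor n/2\rfloor}.\qedhere
\]
\end{proof}

For unit powers and $\epsilon>0$ rational with reduced denominator $q\ge2$, the rank is $2^n-\sum_{j\ge0}\binom n{jq}$. The formulas give the following ranks of $\Ann(I)$.
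\begin{center}
\begin{tabular}{|c|cccccccc|}\hline
$\ell$&1&2&3&4&5&6&7&8\\\hline
generic $d$&3&7&15&31&63&127&255&511\\
$d=2$&2&5&10&22&44&93&186&386\\
$d=1$&2&4&8&16&32&64&128&256\\\hline
\end{tabular}
\end{center}
The row $d=2$ differs from the order $2^n-\binom{n+1}{\lfloor(n+1)/2\rfloor}$ of the Picard--Fuchs operator in $p^2$ given in \cite{LV,Va26}. That operator maps $I$ to a nonzero source term, whereas ours annihilate $I$.

\subsection{The annihilating ideal}

By Theorem \ref{t:rank}, $\Ann(I)/\cJ$ has rank zero. It remains to exclude modules supported on the singular locus. We start with the coordinate hyperplanes.

\begin{lemma}\label{l:tors}
If $a_j\notin\Z_{<0}$, then multiplication by $x_j$ is injective on $H$.
\end{lemma}

\begin{proof}
Let $V$ be a $\cD$-module on which $x_j$ is injective, and let $e$ be an endomorphism of $V$ that is injective on $V/x_jV$. Then $x_j$ is injective on $V/eV$. Indeed, $x_jv=ev'$ forces $v'=x_jv''$, and then $v=ev''$.

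Fix $k\ne j$. We obtain $H$ from $\cD$ by taking successive cokernels of right multiplication by $P_j-P_k$, by the $P_i-P_k$ with $i\ne j,k$, and by $\cA_E$. These maps are well defined, since the $P_i$ commute and $P_i\cA_E=(\cA_E+1)P_i$. It suffices to show that each is injective modulo $x_j$.

Let $\cD'$ be the Weyl algebra without the variable $x_j$. Then $\cD/x_j\cD=\bigoplus_m\partial_j^m\cD'$, and in this quotient $\partial_j^mP_j=(m+1+a_j)\partial_j^{m+1}$. These coefficients are nonzero, so right multiplication by $P_j-P_k$ is injective with cokernel $\cD'$. On $\cD'$ the remaining operators act as $P_i-P_k$ and $\sum_{i\ne j}\theta_i+1+a_N$. Their symbols form a regular sequence by Lemma \ref{l:symb}. Passing to associated graded modules, each of them is injective modulo the preceding ones.
\end{proof}

\begin{lemma}\label{l:sat}
In cases {\rm(N)} and {\rm(T)}, every $x_j$ is injective on $\cD/\cJ$.
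\end{lemma}

\begin{proof}
Let $T=\cJ/\cI_0\subset H$. By Lemma \ref{l:tors}, $H$ embeds in $H[x^{-1}]$, where all $x_i$ are inverted, and it suffices to prove $x_jH\cap T=x_jT$. Below, $x^m$ is a Laurent monomial and $e_i$ is a unit vector.

\emph{Case} (N). By \eqref{e:thetaB}, $\partial_ix^m\cB_G$ equals $m_ix^{m-e_i}\cB_G$ for $i\in G$, and $(m_i-a_i)x^{m-e_i}\cB_G$ for $i\notin G$. The last coefficient is never zero. Hence the submodule generated by the $\cB_G$ is spanned by the elements $x^m\cB_G$ with $G\in\cG$ and $m_i\ge0$ for $i\in G$. It contains $\cA_s=(x_0\cdots x_n)^{-1}\cB_\emptyset$, so it equals $T$.

Such an element lies in $x_jT$ if $j\notin G$ or $m_j>0$. Let $x_jh\in T$ with $h\in H$. After changing $h$ by an element of $T$, we may assume that
\[
x_jh=\sum_{G\in\cG,\ j\in G}q_G\cB_G
\]
with Laurent polynomials $q_G$ free of $x_j$. Apply both sides to $f_G$, where $j\in G\in\cG$. This function is holomorphic across $x_j=0$, so the left side vanishes there. By \eqref{e:Bf}, the right side is $q_G$ times a nonzero function independent of $x_j$. Thus every $q_G$ is zero.

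\emph{Case} (T). Put $F(m)=\{0\}\cup\{i:m_i<0\}$. We claim that $T$ is spanned by the elements $x^m\cB[p]$ with $p\in\cK_{F(m)}$. By Lemma \ref{l:K},
\[
\partial_ix^m\cB[p]=x^{m-e_i}\cB[(m_i+\theta_i)p].
\]
So this span is a submodule, and it contains all $\cC_\pi$ by \eqref{e:ppi}. Conversely, let $0\in F$ and $p\in\cK_F$. Lemma \ref{l:K} and \eqref{e:ppi} show that $(\prod_{i\in F}x_i)^{-1}\cB[p]\in T$. We can raise exponents by multiplication. We can lower the negative exponents by differentiation, because $\theta_ip=0$ for $i\in F$. This proves the claim.

A spanning element $x^m\cB[p]$ lies in $x_jT$ if $m_j\ne0$ or $p\in\theta_j\Lambda$. Let $x_jh\in T$. After changing $h$ by an element of $T$, we may assume that
\[
x_jh=\sum_{m:\ m_j=0}x^m\cB[p^{(m)}],\qquad p^{(m)}\in\cK_{F(m)} .
\]
Apply both sides to $g_j$. The left side vanishes at $x_j=0$. By \eqref{e:Bg}, the right side is $-\sum_mx^mp^{(m)}(\theta)\prod_{i\ne j}l_i$, which is independent of $x_j$ and hence zero. Distinct monomials are linearly independent over the polynomials in the logarithms. So every $p^{(m)}$ lies in $\theta_j\Lambda$, and $x_jh\in x_jT$.
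\end{proof}

\begin{theorem}\label{t:ann}
In case {\rm(N)}, the annihilator of the banana integral is
\[
\Ann(I)=\cI_B+\sum_{\emptyset\ne G\subset[n],\ a_G\in\Z_{\ge0}}\cD\,\cB_G .
\]
In case {\rm(T)}, it is generated by $\cA_E$, the $\cA_i$, and the operators $\cC_\pi$ for all matchings $\pi$.
\end{theorem}

\begin{proof}
We must show that $Q=\Ann(I)/\cJ$ is zero.

First, $\Ann(I)$ has a solution that is a monomial times a power series $\Phi(x_1/x_0,\dots,x_n/x_0)$ which is not entire. In case (N) take $f_{\{1\}}$. It solves $\Ann(I)$ because $\gamma_{\{1\}}\ne0$, and on the first axis its series is a non-terminating Gauss series. In case (T) take the discontinuities of \eqref{e:expT} around $x_1=0,\dots,x_{n-1}=0$ in succession. The result is a nonzero multiple of
\[
\frac1{x_0}\sum_k\Big(\frac{|k|!}{k_1!\cdots k_n!}\Big)^2\prod_i\Big(\frac{x_i}{x_0}\Big)^{k_i},
\]
whose series is geometric on the first axis.

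Suppose that $\overline{Y_N}$ does not occur in $\CC(\cD/\Ann(I))$. By Lemma \ref{l:symb}, $\Ann(I)$ then has no singular point with $x_0\cdots x_n\ne0$, so $\Phi$ continues along all paths in $(\C^*)^n$. The fundamental group of this torus is generated by loops near the origin, so the continuation is single valued. Its Laurent series is the power series $\Phi$, which must then converge everywhere. This is a contradiction.

Hence $\overline{Y_N}$ occurs in $\CC(\cD/\Ann(I))$. Its multiplicity in $\CC(H)$ is at most one, so it does not occur in $\CC(Q)$. By Theorem \ref{t:rank}, the zero section does not occur in $\CC(Q)$ either. Lemma \ref{l:symb} now shows that $Q$ is supported on $x_0\cdots x_n=0$. Every element of $Q\subset\cD/\cJ$ is thus killed by a power of $x_0\cdots x_n$, and Lemma \ref{l:sat} gives $Q=0$.
\end{proof}

We can now decide the question raised in \cite{Fl}.

\begin{corollary}\label{c:main}
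Let all $\nu_i=1$ and $d=2-2\epsilon$. Assume that $I$ has no ultraviolet pole, that is, $k\epsilon\notin\Z_{<0}$ for $1\le k\le\ell$. Then
\[
\Ann(I)=\cI_B\quad\Longleftrightarrow\quad k\epsilon\notin\Z_{\ge0}\ \text{ for all }1\le k\le\ell+1 .
\]
\end{corollary}

\begin{proof}
If $\epsilon\notin\Z$, we are in case (N) with $a_G=|G|\epsilon$. The condition on the right says that $\cG=\{\emptyset\}$, and then Theorem \ref{t:ann} gives equality. If the condition fails, then $r(\Ann(I))<2^n-1$ by Theorem \ref{t:rank}. The same inequality holds for $\epsilon=0$.

If $\epsilon\in\Z_{>0}$, we use the dimension shift \cite{Tar}. Let $U=\rho\prod\alpha_i$ be the first Symanzik polynomial. By \eqref{e:I}, $I$ is obtained by applying $U(-\partial_1,\dots,-\partial_n)^\epsilon$ to the two-dimensional integral. It therefore generates a submodule of the module for $d=2$, and again $r(\Ann(I))<2^n-1$.

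Since $r(\cI_B)=2^n-1$ for all parameters \cite[Theorem 1.1]{BD}, the two ideals differ in all these cases.
\end{proof}

\subsection{Non-resonant matroid systems}

For non-resonant parameters no further operators are needed, whatever the matroid. We return to the notation of Section \ref{s:sing}. The proof adapts the Fourier transform approach to GKZ systems \cite{SW} and uses the Kashiwara--Malgrange filtration.

\begin{theorem}\label{t:simple}
Suppose that $a_{N\setminus F}\notin\Z$ for every flat $F\ne N$. Then $M(a)$ is a simple $\cD$-module. Consequently $\cI_L(a)$ is the full annihilator of each of its nonzero solutions.
\end{theorem}

\begin{proof}
We know that $M(a)[\xi^{-1}]$ is simple over $\cD[\xi^{-1}]$. So it suffices to exclude a subquotient $K\ne0$ of $M(a)$ with $K[\xi^{-1}]=0$. Given such a $K$, choose $F\subset N$ maximal with $K'=K[\xi_j^{-1}:j\in F]\ne0$. The support of $K$ lies in $X$, so $F$ is a flat, and $F\ne N$. By maximality, the $\xi_i$ with $i\in G=N\setminus F$ act locally nilpotently on $K'$.

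Put $\cD_F=\cD[\xi_j^{-1}:j\in F]$, and let $e$ be the generator of $\cD_F\otimes_\cD M(a)$. Choose a maximal set $B\subset F$ of coordinates that are independent on $L$, and vectors $v^j\in L$ with $v^j_k=\delta_{jk}$ for $j,k\in B$. Put $y_j=\xi_j^{-1}$ for $j\in F$, and $\mu_i=\sum_{j\in B}v_i^jy_j$. Then
\[
\sum_{i\in N}\mu_iP_ie=\sum_{j\in B}y_jP_{v^j}e=0 .
\]
For $i\in F$, the linear form $\mu_i-y_i$ vanishes on $L$ and so kills $e$. We also have $[P_i,y_j]=\delta_{ij}$ and $y_iP_i=\theta_i+a_i$. Hence $\mu_iP_ie$ equals $(\theta_i+a_i)e$ for $i\in B$, and $(\theta_i+a_i+1)e$ for $i\in F\setminus B$. Combining this with the Euler relation gives
\begin{equation}\label{e:V}
(\Theta+\beta)e=\sum_{i\in G}\mu_iP_ie,\qquad\Theta=\sum_{i\in G}\theta_i,\quad\beta=a_G+|G|+|B|-\dim L\notin\Z .
\end{equation}

Grade $\cD_F$ by $\deg\xi_i=1$ and $\deg x_i=-1$ for $i\in G$, with degree zero for the other variables. Let $V^k$ be the sum of the pieces of degree at least $k$. The right side of \eqref{e:V} lies in $V^1e$, so $(\Theta+\beta+k)V^ke\subset V^{k+1}e$. The induced filtration $K^k$ of $K'$ therefore satisfies
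\[
(\Theta+\beta+k)K^k\subset K^{k+1}.
\]
The Rees ring of $V$ is a polynomial ring in one variable over $\cD_F$, so it is Noetherian. Hence $K^k=\sum_lV^{k-k_l}e_l$ for finitely many $e_l\in K'$ and integers $k_l$. For $m\geq0$, every element of $V^m$ is a left combination of monomials of degree $m$ in the $\xi_i$, $i\in G$. Thus $K^k=0$ for large $k$.

Choose $v\ne0$ in $K'$ killed by all $\xi_i$ with $i\in G$. Then $\Theta v=0$. Let $k$ be such that $v\in K^k\setminus K^{k+1}$. Then $(\beta+k)v\in K^{k+1}$, which forces $\beta+k=0$, a contradiction.
\end{proof}

For $\cI_B$ the hypothesis is $a_G\notin\Z$ for all $G\subset N$ with $|G|\ge2$. So Theorem \ref{t:simple} is a $\cD$-module counterpart of the irreducibility theorem \cite[Theorem 6.1]{BD}, valid for all matroids and with no condition on single parameters in the banana case. It does not cover integer propagator powers, since $a_0+a_i=\nu_i-1$. For these we needed Theorem \ref{t:ann}.

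\section{Conclusions and outlook}\label{s:concl}

We have found explicit generators of the annihilator of the generic mass banana integral at every loop order, for $d=2$ and for every $d\notin2\Z$ at which the integral is finite. For generic $d$, the $\ell+3$ operators of \cite{Fl} suffice. When $k\epsilon$ is a non-negative integer for some $1\le k\le\ell+1$ they do not, and the missing equations are \eqref{e:BG} and \eqref{e:Cpi}. The inclusion for the singular locus is an equality for all parameters and all realizable matroids.

Some cases remain open. For $d=0,-2,-4,\dots$ we proved that $\cI_B$ is strictly smaller than the annihilator, but we did not give generators. We make no claim about the Laurent coefficients of $I$ at its ultraviolet poles, such as $d=4$. It would also be useful to restrict the generators to loci where masses coincide, and to find analogues of $\cB_G$ and $\cC_\pi$ for other matroids.

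\end{document}
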